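# Correct Decoding Probability for Source Coding with Side Information at the Decoder: Finite-State Sources and the Failure of the Strong Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** For memoryless sources, Oohama proved that the probability of meeting the distortion level in the Wyner–Ziv system vanishes exponentially at all rates below the rate distortion function. We settle the corresponding question for finite-state (hidden Markov) sources. The strong converse is false in general, even for a one-dependent Markov pair with i.i.d. marginals. At all but at most $c$ rates, the optimal correct probability converges to a multiple of $1/c$, where the integer $c$ is a matrix rank determined by the source. Below the first of these rates the probability vanishes exponentially, and its exponent is a limit of single-letter expressions with an explicit error bound. If $c=1$, the exponential strong converse holds. If $c>1$, adding a memoryless component to the source can make all $c$ steps distinct. The condition $c=1$ is equivalent to unique ergodicity of Blackwell's filter.

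## I. Source Coding with Side Information at the Decoder

Let $\{W_t\}_{t\in\mathbb Z}$ be a stationary, irreducible, aperiodic Markov chain on a finite set $\mathcal W$, with transition matrix $p$ and stationary distribution $\pi$. For maps $f:\mathcal W\to\mathcal X$ and $g:\mathcal W\to\mathcal Y$, put
$$X_t=f(W_t),\qquad Y_t=g(W_t).$$
We call this pair a *finite-state source*. We write $X_s^t=(X_s,\dots,X_t)$ and $X^n=X_1^n$, and $X$ denotes the two-sided sequence. Logarithms are natural, $h$ is the binary entropy, and $\pi_{\min}=\min_w\pi(w)$.

A code of length $n$ and rate $R\ge0$ consists of maps
$$\varphi^{(n)}:\mathcal X^n\to\mathcal M_n,\qquad \psi^{(n)}:\mathcal M_n\times\mathcal Y^n\to\mathcal Z^n,\qquad |\mathcal M_n|\le e^{nR},$$
where $\mathcal Z$ is finite. The distortion measure $d:\mathcal X\times\mathcal Y\times\mathcal Z\to[0,1]$ is additive over letters. We assume $\min_z d(x,y,z)=0$ for all $(x,y)$, so a letter sent verbatim costs no distortion. The classical case is $d=d(x,z)$.

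Fix a level $\Delta>0$. A code *succeeds* if its output $Z^n$ satisfies $d(X^n,Y^n,Z^n)\le n\Delta$. Let $P_n(R,\Delta)$ be the largest success probability of a code of length $n$ and rate $R$. Define
$$R_{\rm WZ}(\Delta)=\inf\{R: P_n(R,\Delta)\to1\},\qquad G(R,\Delta)=\lim_{n\to\infty}-\frac1n\log P_n(R,\Delta),$$
the latter when the limit exists. The *strong converse* is the statement that $P_n(R,\Delta)\to0$ for all $R<R_{\rm WZ}(\Delta)$.

For memoryless sources the following is known. All three parts are stated in [4] for distortion measures $d(x,y,z)$.

**Theorem 1.** Let the source be memoryless with letter distribution $p_{XY}$.

a) (Wyner and Ziv [1]; Csiszár and Körner [2].) $R_{\rm WZ}(\Delta)$ is the minimum of $I(X;U|Y)$ over $U\leftrightarrow X\leftrightarrow Y$ and functions $Z=\phi(U,Y)$ with $\mathrm E\,d(X,Y,Z)\le\Delta$.

b) (Oohama [3].) $G(R,\Delta)$ exists, and it is positive for $R<R_{\rm WZ}(\Delta)$.

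c) (Watanabe [4].) $G(R,\Delta)$ is the minimum of
$$D(q_{XY}\|p_{XY})+I_q(U;Y|X)+I_q(Z;X|U,Y)+\big|I_q(U;X)-I_q(U;Y)-R\big|^+$$
over $q_{UXYZ}$ with $|\mathcal U|\le|\mathcal X||\mathcal Y||\mathcal Z|+1$ and $\mathrm E_q d\le\Delta$.

Other proofs of the strong converse appear in [5], [6], and Zhou [7] treats the second-order term. These works concern memoryless sources. For general sources, Iwata and Muramatsu [8] gave an information-spectrum formula for the rate distortion function. Without side information, Kieffer [9] proved the strong converse for stationary ergodic sources. One might expect the same with side information, at least under strong mixing. The next example shows otherwise.

**Example 1.** Let $V_t$ be i.i.d. uniform on $\mathbb Z_c$, and let $A_{t,v}$, $v\in\mathbb Z_c$, be independent fair bits. Set
$$X_t=\big(V_t-V_{t-1},\,(A_{t,v})_v\big),\qquad Y_t=V_t,\qquad d=\mathbf 1\{Z_t\ne A_{t,V_t}\}.$$
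The pair is a one-dependent Markov chain, and each of $X$, $Y$ is i.i.d. Let $\Delta<1/2$ and $r=\log2-h(\Delta)$.

Given $X^n$, the sequence $V^n$ is one of $c$ equally likely translates, and these demand disjoint sets of $n$ bits. With $j$ ordinary rate distortion codes the encoder can serve $j$ translates. To serve $j+1$, the message must describe $(j+1)n$ fair bits within distortion $\Delta$. This event has probability at most $\binom c{j+1}e^{nR-n(j+1)r}$. Hence
$$P_n(R,\Delta)\to j/c\qquad\text{for } jr<R<(j+1)r,\quad 0\le j<c .$$

For $c=2$, the chain $V$ observed through its increments is the standard example of a filter that does not forget its initial condition [12], [13]. Our aim is to find the limit of $P_n$, and its exponent, for every finite-state source. It turns out that the staircase of Example 1 is the general answer.

## II. Main Result

For a word $u\in\mathcal X^n$ of positive probability, $n\ge1$, define the matrix
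$$\Gamma_u(w,w')=\Pr\{W_0=w,\,W_n=w'\mid X^n=u\}.$$
Let $c$ be **the least rank of a matrix in the closure of $\{\Gamma_u\}$**. It depends only on $p$ and $f$.

**Property 1.**

a) $1\le c\le|f^{-1}(x)|$ for every $x$ in the range of $f$.

b) If the support of some $\Gamma_u$ is a product set, then $c=1$. In particular $c=1$ when all entries of $p$ are positive.

c) If $p(\cdot|w)$ depends on $w$ only through $f(w)$, then $c=1$. This covers memoryless sources, and Markov sources whose side information comes from a memoryless channel.

Appendix A contains the proof. The hypothesis of b) is Kaijser's condition [11], and $c=1$ is the condition of Kochman and Reeds [12].

Consider the memoryless source whose letter is distributed as $(X^m,Y^m)$. Let $r_m(\Delta)$ and $G_m(R,\Delta)$ be its rate distortion function and its exponent. Let $r_m^*(\Delta)$ be its rate distortion function when $S=(W_0,W_m)$ is added to both $X^m$ and $Y^m$. Rates, distortions and exponents are all counted per original letter. Theorem 1 gives formulas for these three quantities.

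**Theorem 2.** For every finite-state source and $\Delta>0$ there are thresholds
$$0\le R_1\le R_2\le\dots\le R_c=R_{\rm WZ}(\Delta)$$
with the following properties.

a) Put $R_0=-\infty$ and $R_{c+1}=\infty$. If $R\ge0$ and $R_j<R<R_{j+1}$, then
$$\lim_{n\to\infty}P_n(R,\Delta)=\frac jc .$$

b) The extreme thresholds are
$$R_1=\lim_m r^*_m(\Delta)=\sup_m r_m^*(\Delta),\qquad R_c=\lim_m r_m(\Delta)=\inf_m r_m(\Delta).$$

**Theorem 3.** For every finite-state source the limit $G(R,\Delta)$ exists. It is positive for $R<R_1$ and zero for $R>R_1$. There is a constant $C$, depending only on $p$ and $|\mathcal X|$, such that
$$|G(R,\Delta)-G_m(R,\Delta)|\le C/m\qquad\text{for all }m\ge1. \tag{1}$$

Thus the strong converse holds exactly when $R_1=R_c$, and it is then exponential. When $R_1<R_c$, the zero set of the exponent function is strictly larger than the rate distortion region.

**Corollary 1.** If $c=1$, then for every $g$, $d$ and $\Delta>0$ the probability $P_n(R,\Delta)$ vanishes exponentially for all $R<R_{\rm WZ}(\Delta)$. Moreover $r_m^*\le R_{\rm WZ}\le r_m$, and both bounds converge to $R_{\rm WZ}$.

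The condition $c=1$ cannot be weakened. A *memoryless enlargement* of $(W,X)$ has state $(W_t,E_t)$ and encoder input $(X_t,E_t)$, where $E$ is an i.i.d. finite-valued sequence independent of $W$. We shall see that it has the same $c$.

**Theorem 4.** Every $(W,X)$ has a memoryless enlargement, a side information map, a distortion measure of the classical form $d(x,z)$, and a level $\Delta>0$ for which
$$0<R_1<R_2<\dots<R_c .$$

Blackwell [10] asked when the filter $\Pr\{W_t\in\cdot\mid X_1^t\}$ has a unique invariant measure. Chigansky and van Handel [13] proved that, for finite alphabets, this happens exactly when the closure of $\{\Gamma_u\}$ contains a matrix of rank one. Combining their theorem with Corollary 1 and Theorem 4 gives the following.

**Corollary 2.** The following are equivalent.

1. $c=1$.
2. The strong converse holds for every memoryless enlargement, side information map, distortion measure and $\Delta>0$.
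3. The filter has a unique invariant measure.

By Corollary 1, $R_{\rm WZ}$ can be evaluated to any accuracy when $c=1$. In general this task is at least as hard as index coding [20]. In an index coding instance there are several independent strings of $n$ fair bits and $k$ receivers. Each receiver knows some of the strings and wants one other. Let $R_{\rm IC}$ be the infimum of the rates of a common message that serves all receivers with vanishing error.

**Theorem 5.** For every index coding instance and every $N\ge k$ there is an explicit finite-state source such that, for $0<\Delta\le1/(2N)$,
$$\Big(1-\frac{k-1}N\Big)R_{\rm IC}-k\,h(N\Delta)\le R_{\rm WZ}(\Delta)\le R_{\rm IC}.$$

We make no claim about the limit at the thresholds themselves. The thresholds $R_2,\dots,R_{c-1}$ are described only operationally, by (3) below.

The converse proofs in [3]–[6] single-letterize a product measure. Our proof of the staircase instead improves a given code, in three steps.

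1. Given $X$, the hidden path lies in one of $c$ equally likely *phases*.
2. A code that succeeds in a phase with non-negligible probability can be made to succeed there with high probability.
3. A code that serves $j$ phases for a positive fraction of inputs can be made to serve $j$ phases for almost all inputs.

The first step is in the line of Blackwell's decomposition of nonhomogeneous chains [14] and van Handel's analysis of conditional chains [15]. The class degree of Allahbakhshi and Quas [16] is a topological relative of $c$. The second step uses Marton's coupling [17] and the list decoder of Ahlswede and Dueck [18]. The third adapts the covering argument of Katznelson and Weiss [19].

## III. Proof of the Main Result

Let $\mu_x$ be the conditional law of $W$ given $X=x$.

**Lemma 1.** For almost every $x$, the process $W$ is a Markov chain under $\mu_x$. There are exactly $c$ sequences $\ell=(\ell_t)_{t\in\mathbb Z}$ of subsets of $\mathcal W$, called the phases of $x$, with the following properties.

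a) For each $t$, the $c$ sets $\ell_t$ partition the support of $W_t$ under $\mu_x$. They depend measurably on $x$, and shifting $x$ shifts its phases.

b) Almost surely under $\mu_x$, one phase satisfies $W_t\in\ell_t$ for all $t$. Each phase does so with probability $1/c$.

c) Let $\theta_m(x,t)$ be the largest total variation distance between $\mu_x(W_{t+m}\in\cdot\mid W_t=w)$ and $\mu_x(W_{t+m}\in\cdot\mid W_t=w')$, over $w,w'$ in a common set $\ell_t$. Then $\mathrm E\,\theta_m(X,t)$ does not depend on $t$ and tends to $0$ as $m\to\infty$.

We write $\ell(W)$ for the phase of $W$, and $\mu_{x,\ell}$ for $\mu_x$ conditioned on $\ell(W)=\ell$. This conditioning does not change the transition probabilities. In a memoryless enlargement the conditional law of $W$ is still $\mu_X$. Hence the phases constructed in Appendix A, and their number $c$, are unchanged.

**Lemma 2.** Put $\epsilon_r=H(W_0|X_{-r}^r)-H(W_0|X)$. Then $\epsilon_r\to0$, and for all $n$,
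$$I(W^n;X\mid X_{1-r}^{n+r})\le2\epsilon_r .$$

Both lemmas are proved in Appendix A. The next one, proved in Appendix B, is a blowing-up property inside a phase. Here $d_H$ is the Hamming distance.

**Lemma 3.** For every $\delta\in(0,1)$ there is $\gamma>0$ such that, for all large $n$, some set $\mathcal G_n$ with $\Pr\{X\in\mathcal G_n\}\ge1-\delta$ has the following property. For all $x\in\mathcal G_n$, all phases $\ell$ of $x$ and all $\mathcal A\subseteq\mathcal W^n$,
$$\mu_{x,\ell}(\mathcal A)\ge e^{-\gamma n}\ \Longrightarrow\ \mu_{x,\ell}\{d_H(W^n,\mathcal A)>\delta n\}\le\delta .$$

Call a code *informed* if its encoder is a measurable function of the whole sequence $X$. Let $P_n^+(R,\Delta)\ge P_n(R,\Delta)$ be the supremum of the success probability over informed codes.

**Lemma 4.** For every $\delta\in(0,1)$ there is $\gamma>0$ such that, for all large $n$, some set $\mathcal G_n$ with $\Pr\{X\in\mathcal G_n\}\ge1-\delta$ has the following property for all $R$ and $\Delta$. Every informed code of rate $R$ has an informed modification of rate $R+\delta$ such that, for all $x\in\mathcal G_n$ and all phases $\ell$,
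$$\mu_{x,\ell}\{\text{original distortion}\le n\Delta\}\ge e^{-\gamma n}\ \Longrightarrow\ \mu_{x,\ell}\{\text{new distortion}\le n(\Delta+\delta)\}\ge1-\delta .$$

*Proof:* Choose $\lambda\in(0,1/2)$ with $h(\lambda)+\lambda\log|\mathcal X|<\delta$, and put $\kappa=\lambda\delta^2/16$. Choose $\delta_1\in(0,\delta/2]$ so small that a Hamming ball of radius $\delta_1n$ in $\mathcal Y^n$ has at most $e^{\kappa n}$ points. Take $\gamma$ and $\mathcal G_n$ from Lemma 3 with parameter $\delta_1$.

The new decoder forms the list
$$\mathcal L=\{\psi^{(n)}(\varphi^{(n)}(X),y'): d_H(y',Y^n)\le\delta_1n\}.$$
Let $\mathcal A$ be the set of paths $w^n$ with $f(w_t)=x_t$ for all $t\le n$ on which the original code succeeds. If $d_H(W^n,\mathcal A)\le\delta_1n$, then $\mathcal L$ contains a word of distortion at most $n(\Delta+\delta_1)$.

It remains to find a good word in the list. Let $\mathcal I$ be a uniformly random set of $\lceil\lambda n\rceil$ positions. For a fixed word, compare its average distortion on $\mathcal I$ with its average distortion on all positions. By Hoeffding's inequality for sampling without replacement [21], they differ by more than $\delta/4$ with probability at most $2e^{-2\kappa n}$.

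Hence for each $x$ there is a set $\mathcal I(x)$ for which all words of $\mathcal L$ are estimated within $\delta/4$, except with $\mu_x$-probability $2e^{-\kappa n}$. In any one phase the exceptional probability is at most $2ce^{-\kappa n}$.

The encoder appends $\mathcal I(x)$ and the letters of $x$ on it, at a cost of at most $\delta$ in rate. The decoder outputs the word with the least estimate, whose distortion is within $n\delta/2$ of the best in $\mathcal L$. The total failure probability is at most $\delta_1+2ce^{-\kappa n}\le\delta$. ∎

Informed encoders give no asymptotic advantage.

**Lemma 5.** If $R'>R$, then for all sufficiently small $\delta>0$,
$$\liminf_nP_n(R',\Delta)\ge\liminf_nP_n^+(R+\delta,\Delta+\delta).$$

*Proof:* Put $N=\lfloor n\Delta/(\Delta+\delta)\rfloor$ and $r=\lfloor(n-N)/2\rfloor$, so that $r\to\infty$. Place an informed code of length $N$ in the middle of the block, and send the other letters verbatim. The rate is at most $R'$ for small $\delta$ and large $n$. On success the distortion is at most $N(\Delta+\delta)\le n\Delta$.

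Number the middle positions $1,\dots,N$. The encoder draws $\tilde X$ from the conditional law of $X$ given $X_{1-r}^{N+r}$ and applies the informed encoder to $\tilde X$. By Lemma 2 and Pinsker's inequality, the laws of $(\tilde X,W^N)$ and $(X,W^N)$ are within $\sqrt{\epsilon_r}$ in total variation. Finally, choosing the best message for each input removes the randomization. ∎

The following proposition is the central step.

**Proposition 1.** Suppose $\limsup_nP_n^+(R,\Delta)>(j-1)/c$. Then for every $\delta>0$ and all large $N$ there are an informed code of length $N$ and rate $R+\delta$, and a measurable choice $T(x)$ of $j$ phases of $x$, such that
$$\Pr\{\ell(W)\in T(X),\ \text{distortion}>N(\Delta+\delta)\}\le\delta .$$

*Proof:* For some $\eta>0$ and infinitely many $n$ there is an informed code with success probability at least $(j-1)/c+2\eta$. Let $\nu(x)$ be the number of phases of $x$ in which it succeeds with conditional probability at least $\eta$. By Lemma 1 b), its success probability is at most $\Pr\{\nu(X)\ge j\}+(j-1)/c+\eta$. Hence $\Pr\{\nu(X)\ge j\}\ge\eta$.

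Fix $\tau\in(0,\eta/2)$, and modify these codes by Lemma 4 with parameter $\tau$. Let $\Omega$ be the space of pairs $\omega=(x,T)$, where $T$ is a set of $j$ phases of $x$. Give $\Omega$ the measure $Q$ under which $x$ has the law of $X$ and $T$ is uniform. By Lemma 1 a), the shift $\sigma$ acts on $\Omega$ and preserves $Q$.

Call $(x,T)$ *$n$-good* if, in every phase of $T$, the modified code of length $n$ has distortion at most $n(\Delta+\tau)$ with conditional probability at least $1-\tau$. For infinitely many $n$,
$$Q\{n\text{-good}\}\ge\frac\eta2\binom cj^{-1}.$$
So the set $\mathcal E$ of points that are $n$-good for infinitely many $n$ has positive measure.

*Choice of $T(x)$.* Put $\mathcal J=\bigcup_{s\ge0}\sigma^{-s}\mathcal E$. Since $\sigma^{-1}\mathcal J\subseteq\mathcal J$, this set is invariant up to a null set. The number of $T$ with $(x,T)\in\mathcal J$ is then a shift-invariant function of $x$. As $X$ is ergodic, this number is almost surely a positive constant. Choose $T(x)$ measurably with $(x,T(x))\in\mathcal J$. The law of $(X,T(X))$ is at most $\binom cjQ$.

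*Parsing.* Fix $n_0\ge2$ with $2h(1/n_0)\le\tau$. For each $\omega\in\mathcal J$ there is a pair $(s,n)$ such that
$$n\ge n_0,\qquad 0\le s\le\tau n,\qquad \sigma^s\omega\text{ is }n\text{-good}.$$
Let $\mathcal B_L$ be the set of $\omega\in\mathcal J$ that have no such pair with $s+n\le L$. Choose $L$ with $\binom cjQ(\mathcal B_L)\le\tau$.

The encoder parses the positions $1,\dots,N$ from left to right. Suppose $t\le N-L$ positions have been handled, and let $\omega=\sigma^t(x,T(x))$, which lies in $\mathcal J$ almost surely.

- If $\omega\in\mathcal B_L$, it skips one letter.
- Otherwise it takes a pair $(s,n)$ with $s+n\le L$, skips $s$ letters, and encodes the next $n$ letters with the modified code of length $n$.

Once $t>N-L$, it skips the rest. For large $N$ the expected number of skipped letters is at most $\tau N+\tau N+L\le3\tau N$.

*Rate and distortion.* The message consists of the endpoints of the coded blocks and their codewords. There are at most $N/n_0$ blocks, so the rate is at most $R+\tau+2h(1/n_0)\le R+2\tau$.

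The parsing depends only on $x$. Given $x$ and a phase in $T(x)$, each coded block exceeds the level $\Delta+\tau$ with probability at most $\tau$. Let $\Lambda$ count the letters that are skipped or lie in such a block. Then
$$\mathrm E\big[\Lambda\,\mathbf 1\{\ell(W)\in T(X)\}\big]\le4\tau N .$$
By Markov's inequality, the event that $\ell(W)\in T(X)$ and the distortion exceeds $N(\Delta+\tau+\sqrt\tau)$ has probability at most $4\sqrt\tau$. Taking $\tau$ small completes the proof. ∎

Since $\Pr\{\ell(W)\in T(X)\}=j/c$, Proposition 1 and Lemma 5 give the following.

**Corollary 3.** If
$$\limsup_nP_n^+(R+\delta,\Delta+\delta)>\frac{j-1}c\qquad\text{for every }\delta>0, \tag{2}$$
then $\liminf_nP_n(R',\Delta)\ge j/c$ for every $R'>R$.

*Proof of Theorem 2 a):* For $1\le j\le c$, define
$$R_j=\inf\Big\{R\ge0:\limsup_nP_n(R,\Delta)>\frac{j-1}c\Big\}. \tag{3}$$
These numbers are nondecreasing in $j$ and at most $\log|\mathcal X|$. If $R<R_{j+1}$, then $\limsup P_n\le j/c$ by definition. If $R>R_j$, then $\liminf P_n\ge j/c$ by Corollary 3. This proves the limit, and it also shows $R_c=R_{\rm WZ}(\Delta)$. ∎

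*Proof of Theorem 3:* Let $P_k^{(m)}$ be the best success probability at $(R,\Delta)$ for $k$ independent blocks of length $m$.

We use the following observation twice. Suppose a code covers all but $i$ positions of a block. The decoder can assume a fixed pattern for the remaining $i$ letters of $X$ and reproduce it without distortion. The best pattern lowers the success probability by a factor of at most $|\mathcal X|^{i}$.

For $k=\lceil n/m\rceil$ we have
$$P_n\overset{(a)}{\le}|\mathcal X|^mP_{km}\overset{(b)}{\le}|\mathcal X|^m\pi_{\min}^{-k}P_k^{(m)}.$$
Here (a) is the observation above. For (b), the bound $p(w'|w)\le\pi(w')/\pi_{\min}$ shows that the law of $W^{km}$ is at most $\pi_{\min}^{-k}$ times the product of the laws of its blocks.

Next choose $b$ such that all entries of $p^{b+1}$ are at least some $\kappa>0$, and put $k=\lfloor n/(m+b)\rfloor$. The joint law of $k$ blocks separated by gaps of $b$ letters is at least $\kappa^k$ times the product law. So
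$$P_n\ge\kappa^k|\mathcal X|^{-(n-km)}P_k^{(m)} .$$

Together these bounds place the lower and upper limits of $-\frac1n\log P_n$ within $C/m$ of $G_m$, where
$$C=\max\{\log(1/\pi_{\min}),\ \log(1/\kappa)+b\log|\mathcal X|\}.$$
As $m$ is arbitrary, $G$ exists and (1) holds. For $R>R_1$ we have $\liminf P_n\ge1/c$, so $G=0$.

It remains to show that $G(R,\Delta)=0$ implies $R\ge R_1$. Fix $\delta\in(0,1/3)$, and take $\gamma$ from Lemma 4. An *edit* specifies at most $\delta_1n$ positions and a new state at each of them. Choose $\delta_1\in(0,\delta]$ so small that there are at most $e^{n\min(\delta,\gamma/2)}$ edits.

Let $\mathcal A\subseteq\mathcal W^n$ be the success set of an optimal code, so that $\Pr\{W^n\in\mathcal A\}=e^{-o(n)}$. Apply Lemma 3 with parameter $\delta_1$ and with a constant map in place of $f$. There is then a single $x$, and a single phase because $\Gamma_u$ tends to a matrix of rank one. We conclude that, with probability at least $1/2$, some edit moves $W^n$ into $\mathcal A$.

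Return to the given $f$. For a set of $x$ of probability at least $1/3$, that event has $\mu_x$-probability at least $1/4$. For each such $x$, one edit $e(x)$ works with $\mu_x$-probability at least $e^{-\gamma n/2}/4\ge e^{-\gamma n}$. It therefore works with at least this probability in some phase.

The informed encoder sends $e(x)$ and the codeword of the edited $x^n$. The decoder applies $\psi^{(n)}$ to the edited $y^n$. The rate is at most $R+\delta$, and the distortion is at most $n(\Delta+\delta)$ whenever the edit works. Lemma 4 now gives, for large $n$,
$$P_n^+(R+2\delta,\Delta+2\delta)\ge(1/3-\delta)(1-\delta)/c>0 .$$
Thus (2) holds with $j=1$, and Corollary 3 yields $R_1\le R$. ∎

Theorem 2 b) is proved in Appendix C, Theorem 4 in Appendix D, and Theorem 5 in Appendix E.

## Appendix

### A. Proofs of Lemmas 1 and 2 and Property 1

Given $W_t$, the past and the future of the chain are independent. This remains true after conditioning on any function of the past and any function of the future. In particular, $W$ is a Markov chain given $X$, and also given any finite segment of $X$.

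*Proof of Lemma 2:* Martingale convergence gives $\epsilon_r\to0$. By the chain rule and the remark above,
$$I(W^n;X\mid X_{1-r}^{n+r})=I(W_1;X_{-\infty}^{-r}\mid X_{1-r}^{n+r})+I(W_n;X_{n+r+1}^\infty\mid X_{-\infty}^{n+r}).$$
The first term is at most $H(W_1|X_{1-r}^{1+r})-H(W_1|X)=\epsilon_r$. The second is bounded in the same way. ∎

*Proof of Lemma 1:* Let $W$ and $W'$ be conditionally independent given $X$, each with law $\mu_X$. The pair is stationary. Let $\mathcal C$ be the shift-invariant event that $W_t=W'_t$ for some $t$. By Poincaré recurrence, on $\mathcal C$ the paths almost surely meet at arbitrarily large times. The conditional Markov property therefore gives
$$\chi_t:=\Pr\{\mathcal C\mid X,W_t,W'_t\}=\Pr\{\mathcal C\mid X,W_{-\infty}^t,{W'}_{-\infty}^t\}.$$
By Lévy's zero-one law, $\chi_t\to\mathbf 1_{\mathcal C}$. By stationarity, $\mathrm E|\chi_t-\mathbf 1_{\mathcal C}|$ does not depend on $t$. Hence
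$$\chi_t=\mathbf 1_{\mathcal C}\quad\text{almost surely, for every }t. \tag{4}$$

Fix a typical $x$ and two states $w,w'$ in the support of $W_t$ under $\mu_x$. By (4), exactly one of the following holds for independent chains started from them at time $t$.

- They meet almost surely. Then the total variation distance between their laws at time $s$ tends to $0$ as $s\to\infty$.
- They almost surely never meet. Then their laws have disjoint supports at all times $s\ge t$.

So the first alternative is an equivalence relation. By (4), two independent paths are equivalent at one time exactly when they are equivalent at all times. This matches the classes at different times bijectively. We define the phases to be the matched sequences of classes. Part a) follows, and part c) follows by dominated convergence.

The probability under $\mu_X$ of the phase containing $W$ equals $\Pr\{\mathcal C\mid W\}$. This is a shift-invariant function of the ergodic process $W$, so it is constant. Thus there is a fixed number $c'$ of phases, each of probability $1/c'$. We show that $c'=c$.

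*Proof that $c\le c'$.* In each phase, the law of $(W_0,W_m)$ is within $\theta_m(x,0)$ of the product of its marginals. So its law under $\mu_x$ is within $\theta_m(x,0)$ of a probability matrix of rank at most $c'$. By Lemma 2, replacing the condition $X$ by $u=X_{-r}^{m+r}$ changes this law by at most $\sqrt{\epsilon_r}$ on average.

The matrix $\Gamma_u$ is the law of $(W_{-r-1},W_{m+r})$ given $u$. It is obtained from the law of $(W_0,W_m)$ given $u$ by applying a stochastic kernel to each coordinate. This increases neither rank nor distance. So some $\Gamma_u$ is within $\mathrm E\theta_m+\sqrt{\epsilon_r}$ of a probability matrix of rank at most $c'$. Let $m,r\to\infty$ and use compactness.

*Proof that $c'\le c$.* On the event $X^n=u$, Bayes' rule gives
$$\mu_X\{W_0=w,W_n=w'\}=\alpha(w)\,\Gamma_u(w,w')\,\beta(w')/\zeta, \tag{5}$$
where $\zeta$ is the normalizing constant and
$$\alpha(w)=\frac{\Pr\{W_0=w\mid X_{-\infty}^0\}}{\pi(w)},\qquad \beta(w')=\frac{\Pr\{W_n=w'\mid X_{n+1}^\infty\}}{\pi(w')}.$$
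Both $\alpha$ and $\beta$ are at most $1/\pi_{\min}$. The constant $\zeta$ is the density of the law of $(X_{-\infty}^0,X_{n+1}^\infty)$ given $X^n=u$, with respect to the product of the two unconditional laws. Hence $\Pr\{\zeta<1/2\mid X^n=u\}\le1/2$, and we can pick a typical $x$ extending $u$ with $\zeta\ge1/2$.

Let $\Gamma$ be a matrix of rank $c$ in the closure of $\{\Gamma_u\}$. For this $x$, the matrix (5) is within $2\pi_{\min}^{-2}\|\Gamma_u-\Gamma\|_1$, in entrywise $\ell_1$ distance, of a matrix of rank at most $c$. Sum its entries over the blocks $\ell_0\times\ell'_n$, for all pairs of phases $\ell,\ell'$. This increases neither rank nor distance, and it produces $1/c'$ times the identity matrix of order $c'$. Letting $\Gamma_u\to\Gamma$ gives $c'\le c$. ∎

*Proof of Property 1:* For a one-letter word $x$, the nonzero columns of $\Gamma_x$ lie in $f^{-1}(x)$. This gives a). If $\Gamma_u$ has product support, then so does (5), which is impossible with two or more phases. This gives b). Under the hypothesis of c), $W_0$ and $W_2$ are independent given $X^2$, so $\Gamma_u$ has rank one for words of length two. ∎

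### B. Proof of Lemma 3

Choose $m$ with $\mathrm E\theta_m\le\delta^3/4$, an integer $B\ge4m/\delta^2$, and $\gamma=\delta^4/(8B)$. For $n\ge4B/\delta^2$, put $k=\lfloor n/B\rfloor$ and
$$\mathcal G_n=\Big\{x:\frac Bn\sum_{i=1}^{k-1}\theta_m(x,iB)\le\frac{\delta^2}4\Big\}.$$
By Markov's inequality, $\Pr\{X\in\mathcal G_n\}\ge1-\delta$.

Fix $x\in\mathcal G_n$ and a phase $\ell$. Let $\mu$ be the law of $W^n$ under $\mu_{x,\ell}$, and let $\tilde\mu=\mu(\cdot\mid\mathcal A)$. Then $D(\tilde\mu\|\mu)\le\gamma n$. Let $D_i$ be the conditional divergence contributed by the $i$-th block of length $B$, so that $\sum_{i\le k}D_i\le\gamma n$.

We couple $\tilde W^n\sim\tilde\mu$ and $W^n\sim\mu$ block by block. The first blocks are coupled maximally. Suppose the paths have been built up to time $t=(i-1)B$, and end in $\tilde w$ and $w$. Both states lie in $\ell_t$.

- Couple the next block of $\tilde W$ maximally with an auxiliary block drawn from $\mu(\cdot\mid W_t=\tilde w)$. By Pinsker's and Jensen's inequalities, they differ with average probability at most $\sqrt{D_i/2}$.
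- Couple the auxiliary block with the next block of $W$ so that they agree from time $t+m$ on, except with probability $\theta_m(x,t)$.

Counting the last incomplete block as wholly different, we obtain
$$\begin{aligned}
\frac1n\mathrm E\,d_H(W^n,\tilde W^n)&\le\frac Bn\sum_{i=1}^k\sqrt{\frac{D_i}2}+\frac mB+\frac Bn\sum_{i=1}^{k-1}\theta_m(x,iB)+\frac Bn\\
&\overset{(a)}{\le}\sqrt{\frac{\gamma B}2}+\frac{3\delta^2}4=\delta^2,
\end{aligned}$$
where (a) uses the Cauchy–Schwarz inequality. Since $\tilde W^n\in\mathcal A$, Markov's inequality finishes the proof. ∎

### C. Proof of Theorem 2 b)

*The threshold $R_c$.* Let $R>R_c$. An optimal code of length $m$ has expected distortion at most $m(\Delta+\delta_m)$, with $\delta_m\to0$. Taking its message as $U$ gives $r_m(\Delta+\delta_m)\le R$. Time sharing with $U=X^m$ gives
$$r_m(\Delta)\le R+(\delta_m/\Delta)\log|\mathcal X|.$$
Hence $\limsup r_m\le R_c$.

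Conversely, let $R>r_m(\Delta)$ and $\delta>0$. For some $k$ there is a code of rate $R$ for $k$ independent blocks with expected distortion at most $\Delta+\delta$ per letter. Take $k$ blocks of the finite-state source whose starting points are $Lm$ apart. Their joint law tends to the product law as $L\to\infty$. So, for large $L$, interleaving $L$ copies of the code gives a code of length $Lkm$ with expected distortion at most $\Delta+2\delta$ per letter.

Repeat this code. Since the chain is mixing, the ergodic theorem gives $P_n(R,\Delta+3\delta)\to1$. Corollary 3 with $j=c$ then yields $R_c\le R$. Hence $R_c\le r_m$ for every $m$.

*The threshold $R_1$.* Cut the source into blocks of length $m$, and call $S_i=(W_{(i-1)m},W_{im})$ the state of block $i$. Given all the states, the blocks are independent, and the law of each depends only on its own state. The memoryless source defining $r_m^*$ has the same property, with the same conditional laws. In both sources the empirical distribution of the states converges to the law of $S$. Call a choice of state sequences, one for each length $k$, *typical* if their empirical distributions converge to this law.

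Suppose a code of rate $R$ for $k$ blocks succeeds with conditional probability $a$, given one typical state sequence. Take $k'=\lceil(1+\delta)k\rceil$ blocks of either source, and suppose both terminals know their states. With probability tending to one, the terminals can select and reorder $k$ of the blocks to match the given sequence. They apply the code to those blocks and send the rest verbatim. This *transferred* code succeeds with probability $a-o(1)$, and its rate is at most $R+\delta\log|\mathcal X|+o(1)$.

Let $R>R_1$. Then $P_{km}\ge1/(2c)$ for large $k$, so some typical state sequence gives $a\ge1/(4c)$. Transfer the code to the memoryless source. Theorem 1 b), with $\delta$ arbitrarily small, yields $r_m^*\le R$. Hence $r_m^*\le R_1$ for every $m$.

Now let $R>r_m^*$. Some typical state sequence of the memoryless source gives $a\ge1/2$. Transfer the code to the finite-state source. There it succeeds with probability at least $1/3$, provided the terminals know the states. There are at most $|\mathcal W|^{k'+1}$ possible state sequences. So for one of them the corresponding code, used without any knowledge of the states, succeeds with probability at least $|\mathcal W|^{-k'-1}/3$.

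It follows that $G(R',\Delta)\le(\log|\mathcal W|)/m$ for every $R'>r_m^*$. If $R'>\liminf r_m^*$, then $G(R',\Delta)=0$, and so $R'\ge R_1$ by Theorem 3. ∎

### D. Proof of Theorem 4

Let $(K_{t,w},A_{t,w})$, for $t\in\mathbb Z$ and $w\in\mathcal W$, be i.i.d. uniform on $\{1,\dots,q\}\times\{1,\dots,a\}$ and independent of $W$. The encoder input and the side information are
$$\big(X_t,\,(K_{t,w},A_{t,w})_{w}\big)\qquad\text{and}\qquad(W_t,K_{t,W_t}).$$
A reproduction letter is a triple $(w,k,\alpha)$. Its distortion is $0$ if $(k,\alpha)=(K_{t,w},A_{t,w})$, and $1$ otherwise. This measure does not involve the side information.

Let $\rho$ be the expected size of the time-zero set of $\ell(W)$. Then $1\le\rho\le|\mathcal W|/c$. By the ergodic theorem and Lemma 1 b),
$$\frac1n\sum_{t=1}^n|\ell_t|\to\rho\quad\text{for every phase of almost every }x. \tag{6}$$
Take $a=17^{|\mathcal W|}$. We will choose $q$ and $\Delta$ so that, for all $j$,
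$$(j\rho-\tfrac12)\log a-|\mathcal W|\log2\ \le\ R_j\ \le\ j\rho\log a+|\mathcal W|\log2 . \tag{7}$$
Since $\rho\ge1$ and $\frac12\log a>2|\mathcal W|\log2$, this proves the theorem.

*Upper bound.* An informed encoder picks $j$ phases. For each $t$ it sends the union of their sets $\ell_t$, and the symbols $A_{t,w}$ for $w$ in that union. If $\ell(W)$ is among the chosen phases, the decoder outputs $(W_t,K_{t,W_t},A_{t,W_t})$ with no distortion. Now (6) and Corollary 3 give the bound.

*Lower bound.* Given $X$, draw $L$ independent paths from each $\mu_{X,\ell}$, independently of $K$ and $A$. Consider the states in the support of $W_t$ under $\mu_X$ that no path visits at time $t$. Their expected number does not depend on $t$, and it tends to $0$ as $L\to\infty$ by dominated convergence. Fix $L$ so that it is at most $1/32$.

By Markov's inequality and (6), the following holds with probability at least $3/4-o(1)$: for every set $T$ of $j$ phases, the $jL$ paths belonging to $T$ visit at least $n(j\rho-1/4)$ pairs $(t,w)$ with $1\le t\le n$.

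Set $\Delta=1/(16cL)$, and choose $q$ with $2\Delta\log q>|\mathcal W|\log a+\log2$. Write $R^*$ for the left side of (7). Suppose $R_j<R<R+\delta<R^*$, with $0<\delta\le\Delta$. Take the code of length $n$ and the set $T$ from Proposition 1. Run the decoder on each of the $jL$ paths of $T$, always with the same message.

The probability that some run has distortion above $2\Delta n$ is at most $cL\delta\le1/16$. So, for large $n$,
$$\Pr\{\text{the visiting bound holds and every run has distortion}\le2\Delta n\}\ge1/2. \tag{8}$$

Now fix $X$, the paths, a message value and a set $T$. The output of a run then depends only on the symbols $K_{t,w}$ along its own path.

- An output letter that names a state off this path is correct with probability at most $1/q$, independently over time. So the probability that a given run has more than $2\Delta n$ correct letters of this kind is at most $2^nq^{-2\Delta n}$.
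- Assign each visited pair $(t,w)$ to one run that visits it. Regard the third component of that run's output as a guess of $A_{t,w}$. The guesses are independent of $A$. So the probability that at least $n(j\rho-1/2)$ of them are right is at most $2^{n|\mathcal W|}a^{-n(j\rho-1/2)}=e^{-nR^*}$.

On the event in (8), one of these two things happens for the actual message and the actual $T$. Indeed, if the first happens for no run, then at most $jL\cdot4\Delta n\le n/4$ guesses are wrong. A union bound over messages and sets $T$ bounds the probability in (8) by
$$2^ce^{n(R+\delta)}\big(cL\,2^nq^{-2\Delta n}+e^{-nR^*}\big).$$
This tends to $0$, because $R+\delta<R^*\le|\mathcal W|\log a$. That contradicts (8), so $R_j\ge R^*$. ∎

### E. Proof of Theorem 5

Let $A_t$ consist of the $t$-th bits of all strings in the instance. Let $\Pi_t$ be i.i.d. uniform permutations of $\{1,\dots,N\}$, independent of $A$. Put
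$$W_t=(\Pi_{t-1},\Pi_t,A_t),\qquad X_t=(\Pi_t\Pi_{t-1}^{-1},A_t),\qquad J_t=\Pi_t^{-1}(1).$$
If $J_t=j\le k$, then $Y_t$ consists of $\Pi_t$ and the bits of $A_t$ known to receiver $j$. The distortion is then the Hamming distortion on the bit that receiver $j$ wants. If $J_t>k$, then $Y_t=\Pi_t$ and the distortion is zero.

Both terminals can compute the label $v_t=\Pi_1(J_t)=(\Pi_t\Pi_1^{-1})^{-1}(1)$. The labels split the times into $N$ groups, each of size $n/N+o(n)$ with high probability. In group $v$ the decoder plays the fixed role $\Pi_1^{-1}(v)$. Using an index code in each group gives $R_{\rm WZ}\le R_{\rm IC}$.

Conversely, let $R>R_{\rm WZ}(\Delta)$. The permutation $\Pi_1$ is independent of $X^n$ and takes finitely many values. So, with probability tending to one over $X^n$, an optimal code succeeds for all values of $\Pi_1$. Fix the first components of $X^n$ and the bits in groups $1,\dots,k-1$, in such a way that this remains true and the groups have typical sizes.

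For $v\ge k$ and $j\le k$, choose $\Pi_1$ to map $j$ to $v$ and the rest of $\{1,\dots,k\}$ onto $\{1,\dots,k-1\}$. The side information then consists of fixed data and the bits in group $v$ known to receiver $j$. So receiver $j$ can run the decoder and recover its wanted bits in group $v$ with at most $n\Delta$ errors.

Doing this for all $v\ge k$, each receiver recovers its wanted string on $n(1-(k-1)/N)+o(n)$ positions, with at most $nN\Delta$ errors. A random hash of that string, of rate slightly above $h(N\Delta)$, corrects these errors with high probability. We obtain an index code, and hence
$$\Big(1-\frac{k-1}N\Big)R_{\rm IC}\le R+k\,h(N\Delta).$$ 
∎
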